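\documentclass[11pt]{article}
\usepackage{fullpage, amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmthree}{Theorem 3}
\newtheorem*{thmfour}{Theorem 4}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newcommand\mad{\mathrm{mad}}
\newcommand\vph{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\chisc{\chi^{\star}_{c}}
\newcommand\E{\mathbb{E}}
\newcommand\cS{\mathcal{S}}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\title{Graph Packing and Correspondence Packing of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two $n$-vertex graphs pack if they have edge-disjoint copies in $K_n$. Let $\gamma(G)$ denote the fractional arboricity of $G$. We show that $G$ and $H$ pack whenever $\Delta(G)$ is bounded, $n$ is large, and $2\gamma(G)\Delta(H)\le(1-\eps)n$. The constant 2 is optimal. So, asymptotically and for bounded $\Delta(G)$, the Bollob\'as--Eldridge--Catlin Conjecture remains true when the maximum degree of $G$ is replaced by its maximum \emph{average} degree. We prove a partite version, which also includes correspondence packing of multigraphs of fixed order. The main step shows that each correspondence cover of a sparse graph of bounded degree has a single coloring that uses all colors about equally often.
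\end{abstract}

\section{Definitions and Introduction}

Let $[k]:=\{1,\ldots,k\}$. A \emph{$k$-cover} of a loopless multigraph $G$ is a graph $H$ on $V(G)\times[k]$ formed by taking, for each edge $uv$, a matching between $\{u\}\times[k]$ and $\{v\}\times[k]$. A \emph{coloring} of the cover is a map $\vph:V(G)\to[k]$ such that the pairs $(v,\vph(v))$ are independent in $H$. A \emph{packing} consists of $k$ colorings that together use every color at every vertex. The \emph{correspondence packing number} $\chisc(G)$, introduced in~\cite{CCDK}, is the least $k$ for which all $k$-covers have packings. A \emph{fractional packing} is a random coloring that is uniformly distributed at each vertex. Lists of size $k$ give rise to a $k$-cover, so results on covers apply to list coloring.

Cranston and Smith-Roberge~\cite{CS}, and independently Cambie, Cames van Batenburg, and Zhu~\cite{CCZ}, proved that planar graphs satisfy $\chisc(G)\le 8$. The first of these papers asks in general how sparse a graph must be to guarantee that all of its $k$-covers have packings. We measure sparseness by the \emph{fractional arboricity}
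\[
\gamma(G):=\max_{X\subseteq V(G),\ |X|\ge2}\frac{|E(G[X])|}{|X|-1}.
\]
If $G$ is simple, then $2\gamma(G)\le\mad(G)+1\le\Delta(G)+1$, where $\mad$ is the maximum average degree. Forests, complete graphs, and the graphs $K_{d,N}$ with $N$ huge (see~\cite{CCDK}) all need at least $2\gamma$ colors. For upper bounds in terms of arboricity and of maximum degree, see~\cite{CCZ2} and~\cite{Zhang}.

A packing of a cover $H$ places $k$ disjoint copies of $G$ on $V(H)$ so that no edge lands on an edge of $H$. It is thus a partite instance of an older problem. Two $n$-vertex graphs $G$ and $H$ \emph{pack} if some bijection $V(G)\to V(H)$ maps no edge to an edge. Bollob\'as and Eldridge~\cite{BE} and Catlin~\cite{Catlin} conjectured that they pack whenever $(\Delta(G)+1)(\Delta(H)+1)\le n+1$. Lin and Yang~\cite{LY} recently proved this for fixed $\Delta(G)$ and large $n$. That condition gains nothing when most vertices of $G$ have small degree. For $d$-degenerate $G$, Bollob\'as, Kostochka, and Nakprasit~\cite{BKN} showed that it is enough to have $40d\Delta(H)<n$ and $40\Delta(G)\ln\Delta(H)<n$. Our main result gives the optimal constant in terms of $\gamma$.

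\begin{thm}\label{main-thm}
Fix $\Delta$ and $\eps>0$, and let $n$ be large. If $G$ and $H$ are $n$-vertex graphs with $\Delta(G)\le\Delta$ and $2\gamma(G)\Delta(H)\le(1-\eps)n$, then $G$ and $H$ pack.
\end{thm}

So minimum degree $\bigl(1-\frac1{\mad(G)+1}+o(1)\bigr)n$ forces a spanning copy of any bounded-degree graph $G$. And since $d$-degenerate graphs have $\gamma\le d$, the factor $40d$ above becomes $(2+o(1))d$ when $\Delta(G)$ is bounded. No assumption is made on separators, so $G$ may be an expander, unlike in the Bandwidth Theorem~\cite{BST}. Theorem~\ref{main-thm} is the case $r=1$ of the following.

\begin{thm}\label{partite-thm}
Fix $r$, $\Delta$, and $\eps>0$, and let $n$ be large. Let $G$ and $H$ have vertex partitions $U_1,\ldots,U_r$ and $V_1,\ldots,V_r$ into parts of size $n$, with $\Delta(G)\le\Delta$. Suppose, for all $i,j\in[r]$, that each vertex of $V_i$ has at most $m_{ij}$ neighbors in $V_j$, where $m_{ij}=m_{ji}$. Give weight $m_{ij}$ to each edge of $G$ with ends in $U_i$ and $U_j$. If every nonempty $X\subseteq V(G)$ induces weight at most $(1-\eps)(|X|-1)n/2$, then $G$ and $H$ pack, with each $U_i$ mapped onto $V_i$.
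\end{thm}

Take $G$ to be a disjoint union of copies of one $r$-vertex graph. Then Theorem~\ref{partite-thm} gives $\chisc\le(2+o(1))\gamma$ for multigraphs of order $r$, as $\gamma\to\infty$. For equal multiplicities, this was proved for complete graphs in~\cite{LM,KM} and for cycles in~\cite{EM}. The proof of Theorem~\ref{partite-thm} passes through weighted forms of two statements about covers with few colors.

\begin{thm}\label{bal-thm}
Fix $k$, $\Delta$, and $\eps>0$, and let $n$ be large. If $G$ is an $n$-vertex simple graph with $\Delta(G)\le\Delta$ and $\mad(G)\le k-1$, then every $k$-cover of $G$ has a coloring that uses each color at most $(1+\eps)n/k$ times.
\end{thm}

\begin{thm}\label{frac-thm}
If $k\ge2\gamma(G)$, then every $k$-cover of the multigraph $G$ has a fractional packing. In particular, $k=6$ suffices for all simple planar graphs.
\end{thm}

We stress that we do not determine the maximum of $\chisc$ over planar graphs. A planar graph with $\chisc=6$ is announced in~\cite{CCZ2}, and Theorem~\ref{frac-thm} gives only the fractional relaxation of the matching upper bound.

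Each proof builds on the one before, so we prove Theorems~\ref{frac-thm}, \ref{bal-thm}, and~\ref{partite-thm} in that order, at the ends of Sections~\ref{frac-sec}, \ref{bal-sec}, and~\ref{pack-sec}. The proof of the hardest lemma is postponed to Section~\ref{lem-sec}, and Section~\ref{open-sec} lists some questions.

We borrow several ideas. Linear programming duality is used for clique factors in~\cite{LM}, and tight pairs of parts are contracted in~\cite{EM}. Lin and Yang~\cite{LY} balance a coloring by weighting the colors and applying Brouwer's Theorem, as we do in Lemma~\ref{root-lem}. They color greedily in a random order, which is impossible under our hypothesis. Section~\ref{lem-sec} supplies a replacement.

\subsection{Key Tools and Examples}

\begin{example}\label{ex}
(a) Let $G$ consist of $n/t$ disjoint copies of $K_t$, and let $H$ be $K_{n/t+1}$ together with isolated vertices. Now $2\gamma(G)\Delta(H)=n$, and by Pigeonhole these graphs do not pack. So the constant 2 in Theorem~\ref{main-thm} is optimal for each value $\gamma=t/2$ with $t\ge 2$.

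(b) A path has a 2-cover that forces adjacent vertices to get equal colors. This cover has a packing, but both of its colorings are constant. So Theorem~\ref{bal-thm} does not follow from Theorem~\ref{frac-thm} by averaging.
\end{example}

Our inductions need covers that are more general than those above.

\begin{defn}
A \emph{system} consists of a simple graph on a vertex set $V$, a finite list $L(v)$ for each $v\in V$, and, for each edge $uv$, a set of \emph{conflicting} pairs in $L(u)\times L(v)$ and two reals $\mu_{uv},\mu_{vu}\ge0$. Let $\mu_{uv}:=0$ when $uv$ is not an edge. Colorings and partial colorings are always required to avoid conflicting pairs. A color is \emph{free} if it lies in no conflicting pair.

A probability distribution $\nu$ on $L(v)$ is \emph{admissible} if, for each neighbor $u$ and each $a\in L(u)$, the colors conflicting with $a$ have total probability at most $\mu_{uv}$. The \emph{load} of $v$ is $\rho(v):=\sum_u\mu_{uv}$, and $v$ is \emph{light} if $\rho(v)<1$. For disjoint $X,Y\subseteq V$, let
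\[
w(X):=\sum_{u\in X}\sum_{v\in X}\mu_{uv}\qquad\text{and}\qquad w(X,Y):=\sum_{u\in X}\sum_{v\in Y}(\mu_{uv}+\mu_{vu}).
\]
The system is \emph{sparse} if $w(X)\le|X|-1$ for all nonempty $X$. A set $X$ is \emph{tight} if $|X|\ge2$ and $w(X)=|X|-1$.
\end{defn}

We use two operations. To \emph{merge} a set $X$, replace it by one vertex $z$ whose colors are the colorings of $X$. Such a color conflicts with a color outside $X$ if one of its entries does. Let $\mu_{uz}:=\sum_{v\in X}\mu_{uv}$ and $\mu_{zu}:=\sum_{v\in X}\mu_{vu}$. By the union bound, admissible distributions outside $X$ stay admissible, and a random coloring of $X$ with admissible marginals is admissible at $z$. If $X$ is tight, then merging does not change $|Y|-w(Y)$ for any $Y\supseteq X$. So merging a tight set preserves sparseness.

Now let $v$ be a light vertex with an admissible distribution $\nu$ and a cost function $c:L(v)\to\mathbb R$. However we assign colors to neighbors of $v$, the colors of $v$ that they block have probability at most $\rho(v)<1$. Let $\theta_v$ be the maximum, over all such assignments, of the cost of a cheapest unblocked color. Fix $\lambda\ge0$ with $\lambda\rho(v)\le1$. To \emph{rescale $v$ by $\lambda$}, multiply $\mu_{uv}$ by $\lambda$ for every $u$, and add to $L(v)$ a free color of cost $\theta_v$, called a \emph{dummy}. In any coloring, the dummy can be replaced by an original color without raising the cost.

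\begin{lem}\label{rescale-lem}
After rescaling, $v$ has an admissible distribution $\nu'$ with
\[
\E_{\nu'}c\le\E_\nu c+(\lambda-1)(\E_\nu c-\theta_v).
\]
\end{lem}
\begin{proof}
Let $A$ be the set of colors costing less than $\theta_v$. A single assignment blocks all of $A$, so $\nu(A)\le\rho(v)$. Let $\nu'$ equal $\lambda\nu$ on $A$, and put the remaining probability on the dummy. Now $\nu'$ is admissible, and $\E_{\nu'}c=\theta_v-\lambda\E_\nu\max\{\theta_v-c,0\}\le\theta_v-\lambda(\theta_v-\E_\nu c)$.
\end{proof}

\section{Fractional Packings and Lists of Size $2\gamma$}\label{frac-sec}

In this section we prove Theorem~\ref{frac-thm}, in the general form that we need later.

\begin{lem}\label{couple-lem}
Given a sparse system and admissible distributions $\nu_v$, there is a random coloring in which the color of each vertex $v$ has distribution $\nu_v$.
\end{lem}
\begin{proof}
The marginals of random colorings form a polytope. By separating a point from this polytope, we see that the lemma is equivalent to the following statement.
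\begin{quote}
$(*)$ For all functions $c_v:L(v)\to\mathbb R$, some coloring $\vph$ has $\sum_vc_v(\vph(v))\le\sum_v\E_{\nu_v}c_v$.
\end{quote}
We use induction on $|V|$ and, subject to that, on the number of light vertices. The case $|V|=1$ is trivial.

\textbf{Case 1: Some vertex $v$ has load 0.} Now $\nu_v$ is supported on free colors, so we color $V-v$ by induction and color $v$ independently.

\textbf{Case 2: Some $X\subsetneq V$ is tight.} By induction, $X$ has a random coloring with the required marginals. Merge $X$, give the new vertex this distribution, and apply induction again.

\textbf{Case 3: Neither case above holds.} Since $\sum_v(1-\rho(v))=|V|-w(V)\ge1$ and all loads are positive, there are two light vertices $u$ and $v$. Fix costs as in $(*)$. Rescale $u$ by $1+t/\rho(u)$ and $v$ by $1-t/\rho(v)$. This does not change $w(V)$. The values of $t$ for which the new system is sparse and both new loads lie in $[0,1]$ form a compact interval containing 0.

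By Lemma~\ref{rescale-lem}, we can choose new admissible distributions so that the total expected cost rises by at most $at$, for some real $a$ independent of $t$. Take an endpoint of the interval with $at\le0$. At this endpoint, either a load is 0, or a proper subset of $V$ is tight, or one of $u$ and $v$ is no longer light. So the new system satisfies $(*)$ by Case~1, by Case~2, or by induction. Replacing the dummies one at a time gives the desired coloring.
\end{proof}

\begin{thmfour}
If $k\ge2\gamma(G)$, then every $k$-cover of the multigraph $G$ has a fractional packing. In particular, $k=6$ suffices for all simple planar graphs.
\end{thmfour}
\begin{proof}
Let $\mu_{uv}$ be the multiplicity of $uv$ divided by $k$. The resulting system is sparse and the uniform distributions are admissible, so Lemma~\ref{couple-lem} applies. Simple planar graphs have $\gamma\le3$ by Euler's formula.
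\end{proof}

\section{Balanced Colorings of Graphs with Bounded Degree}\label{bal-sec}

To balance a coloring, we put a price on each color and look for prices at which no color is overused. Statement $(*)$ gives a cheap coloring for each price vector. To apply a fixed point theorem, we need these colorings to vary almost continuously with the prices. Throughout, fix $\eps\in(0,1]$ and a positive integer $M$, and let $P:=[0,1]^M$ with the maximum norm.

\begin{defn}
A \emph{priced system} $\cS$ is a system in which every list has a free color, together with the following data. Each vertex $v$ has a positive integer \emph{size} $s(v)$ and, for each $x\in P$, a cost function $c^x_v:L(v)\to[0,\infty)$ and an admissible distribution $\nu^x_v$. It is \emph{$C$-tame} if all degrees and costs are at most $C$, and all maps $x\mapsto c_v^x(a)$ and $x\mapsto\nu_v^x$ are $C$-Lipschitz (using the $\ell_1$-norm for distributions). For $Y\subseteq V$, let $s(Y):=\sum_{v\in Y}s(v)$. The \emph{budget} of $Y$ is $b^x(Y):=\sum_{v\in Y}\E_{\nu^x_v}c^x_v$. For a partial coloring $\vph$, let $c^x(\vph)$ be the total cost of the colors it uses.

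A \emph{family} consists of partial colorings $\vph^x$, for $x\in P$, such that every set $\{x:\vph^x(v)=a\}$ is closed. Its \emph{defect} is the least $t\ge0$ such that, for all $x$, the vertices uncolored by $\vph^x$ have total size at most $t$ and $c^x(\vph^x)\le b^x(V)+t$.

To \emph{remove $Z\subseteq V$ with loss $\ell$} means to choose new costs on $\cS-Z$, leaving its other data unchanged, so that each family on $\cS-Z$ with defect $t$ extends to a family on $\cS$ with defect at most $t+\ell$.
\end{defn}

\begin{defn}
A set $Z\subseteq V$ is \emph{removable} if every nonempty $Y\subseteq Z$ satisfies
\begin{align}
w(Y)+w(Y,V\setminus Z)&\le|Y|-\eps s(Y),\tag{A}\\
w(Y)&\le|Y|-1.\tag{B}
\end{align}
When no sizes are specified, all sizes are 1.
\end{defn}

We prove the next lemma in Section~\ref{lem-sec}.

\begin{lem}\label{remove-lem}
For all $\delta>0$ and $C$ there is $C'$ such that each removable set $Z$ in a $C$-tame priced system can be removed with loss $\delta|Z|+C'$, leaving a $C'$-tame system.
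\end{lem}

Families leave a few vertices uncolored. We color these by resampling, in the spirit of Moser and Tardos~\cite{MT}. Call a system \emph{symmetric} if always $\mu_{uv}=\mu_{vu}$.

\begin{lem}\label{repair-lem}
For all $D$ and $\zeta>0$ there is $\xi>0$ with the following property. Consider a symmetric system with at most $n$ vertices, maximum degree at most $D$, admissible distributions $\nu_v$, and a removable set $Z$. If $B\subseteq Z$ and $|B|\le\xi n$, then each coloring of $V\setminus B$ can be turned into a coloring of $V$ by coloring or recoloring at most $\zeta n$ vertices, all in $Z$.
\end{lem}
\begin{proof}
By (A) and the weighted form of Hall's Theorem, each edge $uv$ meeting $Z$ can divide the weight $2\mu_{uv}$ among its ends in $Z$ so that no vertex receives more than $1-\eps$. Let $\alpha_{vu}$ be the fraction given to $v$.

While some vertex $v$ is uncolored, we perform a \emph{trial} at $v$. Draw a color $a$ from $\nu_v$. Each neighbor $u$ whose color conflicts with $a$ vetoes it, independently, with probability $\alpha_{vu}$. If there is no veto, then color $v$ with $a$ and uncolor its conflicting neighbors. Vertices outside $Z$ are never uncolored. A trial at $v$ succeeds with probability at least $1-\sum_u\mu_{uv}\alpha_{vu}\ge1/2$. A trial at $u$ uncolors a given neighbor $v\in Z$ with probability at most $\mu_{uv}\alpha_{vu}$.

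Stop after any fixed number of trials, and let $N_v$ be the expected number of trials at $v$. Each success at $v$, except the first when $v\in B$, follows an uncoloring of $v$. Thus
\[
N_v\le2\cdot\mathbf 1_{v\in B}+\sum_u2\mu_{uv}\alpha_{vu}N_u\le2\cdot\mathbf 1_{v\in B}+(1-\eps)\max_{u\in N(v)}N_u.
\]
So $N_v\le2/\eps$ for all $v$, and $N_v\le2(1-\eps)^j/\eps$ if $v$ has distance at least $j$ from $B$. Hence, for every $j$, the expected total number of trials is at most $\frac2\eps\bigl((D+1)^j\xi+(1-\eps)^j\bigr)n$. Choose $j$ large and then $\xi$ small.
\end{proof}

The next lemma allows some vertices to be precolored at random. We need this in Section~\ref{pack-sec}.

\begin{lem}\label{root-lem}
Fix $D$ and $\zeta>0$, and let $n$ be large. Consider a symmetric system with at most $n$ vertices, maximum degree at most $D$, and admissible distributions $\nu_v$. Suppose $Z$ is removable, $R:=V\setminus Z$ is independent, and $L(v)\subseteq[M]$ for all $v\in Z$. Let $t_a:=\sum_{v\in Z}\nu_v(a)$. Color each $u\in R$ independently from $\nu_u$. With probability at least $0.9$, this extends to a coloring that uses each $a\in[M]$ on at most $t_a+\zeta n$ vertices of $Z$.
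\end{lem}
\begin{proof}
Add to each list a free color 0, with probability 0. On $Z$, let color $a\in[M]$ cost $x_a$ and let color 0 cost 1. On $R$, let all costs be 0. So $b^x(V)=\sum_at_ax_a$. Fix a small $\delta>0$ and remove $Z$ by Lemma~\ref{remove-lem}.

The new costs on $R$ are bounded and Lipschitz, with constants independent of $n$. Apply Hoeffding's inequality at the points of a fine net in $P$. With probability at least $0.9$, the random coloring of $R$, viewed as a constant family, has defect at most $\delta n$. It then extends to a family $\vph$ with defect at most $3\delta n$. Let $n_a(x)$ be the number of vertices of $Z$ that $\vph^x$ colors $a$.

For each $v$, the sets $\{x:\vph^x(v)=a\}$ are disjoint and compact. So there are continuous functions $p_{v,a}:P\to[0,1]$, equal to 1 on these sets, with $\sum_ap_{v,a}\le1$. Let $f_a:=\sum_{v\in Z}p_{v,a}$. Now $f_a\ge n_a$ and $\sum_a(f_a-n_a)\le3\delta n$.

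Map $P$ to itself by sending each coordinate $x_a$ to the point of $[0,1]$ nearest to $x_a+f_a(x)-t_a$. By Brouwer's Theorem, this map has a fixed point $x$. At this point $x_a=1$ if $f_a>t_a$, and $x_a=0$ if $f_a<t_a$. Thus
\[
n_0+\sum_{a\in[M]}\max\{f_a-t_a,0\}=n_0+\sum_{a\in[M]}x_a(f_a-t_a)\le c^x(\vph^x)-b^x(V)+3\delta n\le6\delta n.
\]
Erase color 0 from $\vph^x$. At most $9\delta n$ vertices are now uncolored, all in $Z$, and $n_a\le t_a+6\delta n$ for all $a\in[M]$. If $\delta$ is small enough, then Lemma~\ref{repair-lem}, with $\zeta/2$, finishes the proof.
\end{proof}

\begin{thmthree}
Fix $k$, $\Delta$, and $\eps>0$, and let $n$ be large. If $G$ is an $n$-vertex simple graph with $\Delta(G)\le\Delta$ and $\mad(G)\le k-1$, then every $k$-cover of $G$ has a coloring that uses each color at most $(1+\eps)n/k$ times.
\end{thmthree}
\begin{proof}
Let $\mu_{uv}:=1/k$ on each edge. The set $V(G)$ satisfies (A), with $1/k$ in place of $\eps$. It satisfies (B) because $2\gamma(G)\le\mad(G)+1\le k$. Apply Lemma~\ref{root-lem} with $R=\emptyset$ and uniform distributions.
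\end{proof}

\section{Packing a Sparse Graph with a Dense Graph}\label{pack-sec}

In this section we prove Theorem~\ref{partite-thm}. We color $G$ with the clusters of a regular partition, embed almost all of $G$ by a random greedy method as in~\cite{KSS}, and finish by absorption as in~\cite{RRS}. We first set aside the pieces of $G$ that will do the absorbing.

\begin{lem}\label{gadget-lem}
Fix $r$, $\Delta$, and $\eps$, let $K:=\lceil(\Delta+1)/\eps\rceil$, and let $\alpha>0$ be small. Consider a system with maximum degree at most $\Delta$, with $V$ partitioned into $r$ parts of size $n$, such that $w(X)\le(1-2\eps)(|X|-1)$ for all nonempty $X$. There is a set $S$ with $\lfloor\alpha n\rfloor$ vertices in each part, and there are pairwise disjoint, nonadjacent sets $X_s\supseteq N[s]$, for $s\in S$, such that each $|X_s|\le K$ and $Z:=V\setminus\bigcup_sX_s$ is removable.
\end{lem}
\begin{proof}
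Let $f(X):=w(X)-(1-\eps)|X|$, so $f(X)\le-\eps|X|$. For each vertex $s$, choose $X_s\supseteq N[s]$ to maximize $f$. Since $f(N[s])\ge-(\Delta+1)$, we get $|X_s|\le K$. Also $X_s$ is connected, since deleting a component that avoids $s$ would raise $f$. Fix $\ell$ large in terms of $\Delta$ and $\eps$. As $\alpha$ is small, we can choose $S$ greedily with all pairwise distances at least $\ell$.

Condition (B) is clear, and it suffices to check (A) for connected $Y\subseteq Z$. Say $Y$ has neighbors in exactly $j$ of the sets $X_s$. If $j=0$, then (A) holds by hypothesis. If $j=1$, then (A) says that $f(X_s\cup Y)\le f(X_s)$. If $j\ge2$, then for each of these $j$ vertices $s$, the set $Y$ has vertices at all distances from $s$ between $K+1$ and $\ell/2-1$. So $|Y|\ge j\ell/3$. Each edge contributes at most 1 to $w$, so $w(Y,V\setminus Z)\le jK\Delta\le\eps|Y|$, and (A) follows.
\end{proof}

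A pair $(A,B)$ of vertex sets is \emph{$\kappa$-regular} if, whenever $A'\subseteq A$ and $B'\subseteq B$ satisfy $|A'|\ge\kappa|A|$ and $|B'|\ge\kappa|B|$, the edge densities of $(A',B')$ and $(A,B)$ differ by at most $\kappa$. We use the degree form of Szemer\'edi's Regularity Lemma, started from a given partition; see~\cite{KS}.

\begin{lem}\label{reg-lem}
For all $\kappa>0$ and $r$ there is $M$ such that the following holds for all $d\in[0,1]$ and large $n$. Let $F_0$ be a graph with a vertex partition $V_1,\ldots,V_r$ into parts of size $n$. There are a spanning subgraph $F$ and at most $M$ disjoint \emph{clusters} of equal size, each inside some $V_i$, that cover all but at most $\kappa n$ vertices. Each vertex has $d_F(v)\ge d_{F_0}(v)-(d+\kappa)rn$. In $F$, each cluster is independent, and each pair of clusters is $\kappa$-regular with density either 0 or at least $d$.
\end{lem}

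\begin{thmtwo}
Fix $r$, $\Delta$, and $\eps>0$, let $n$ be large, and let $G$, $H$, and the weights $m_{ij}$ be as in Section~1. If every nonempty $X\subseteq V(G)$ induces weight at most $(1-\eps)(|X|-1)n/2$, then $G$ and $H$ pack, with each $U_i$ mapped onto $V_i$.
\end{thmtwo}
\begin{proof}
We assume $\Delta\ge1$ and $\eps<1$. After renaming $\eps$, the hypothesis holds with $4\eps$ in place of $\eps$. Let $\tau:=\eps/\Delta$, and choose constants, from right to left, with
\[
1/n\ll\zeta\ll1/M\ll\kappa\ll\eta\ll\alpha\ll d\ll\eps,1/\Delta,1/r.
\]
We omit floors. Apply Lemma~\ref{reg-lem} to the complement of $H$. We get a graph $F$ with clusters of size $N$, of which $M_i$ lie in $V_i$. We will embed $G$ in $F$.

A vertex $y$ \emph{sees} a cluster if $y$ has at least $dN$ neighbors in it. A vertex of $V_i$ has at most $m_{ij}+2drn$ non-neighbors in $V_j$. So it fails to see at most a fraction $m_{ij}/n+\tau/2$ of the clusters in $V_j$. Two clusters, possibly equal, \emph{conflict} if no edge of $F$ joins them. By considering any one of its vertices, each cluster in $V_i$ conflicts with at most the same fraction of the clusters in $V_j$.

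Form a system on $G$ as follows. The list of each $v\in U_i$ is the set of clusters in $V_i$. For each edge $uv$ of weight $m_{ij}$, let $\mu_{uv}:=\mu_{vu}:=m_{ij}/n+\tau$. Each nonempty $X$ induces at most $\Delta(|X|-1)$ edges, so $w(X)\le(1-2\eps)(|X|-1)$. Every distribution that is pointwise at most $1+\tau/2$ times the uniform one is admissible. Take $K$, $S$, $X_s$, and $Z$ from Lemma~\ref{gadget-lem}.

\textbf{Step 1: Assigning vertices to clusters.}
Color the sets $X_s$ independently, as follows. With probability $\tau/2$, draw independent uniform colors on $X_s$, and keep them if they have no conflict. In all other cases, use a random coloring of $X_s$ with uniform marginals, given by Lemma~\ref{couple-lem}. The resulting marginals are at most $1+\tau/2$ times uniform.

Fix $y\in V_i$ and a cluster $Q\subseteq V_i$. Call $s\in S\cap U_i$ \emph{$(y,Q)$-suitable} if $s$ is colored $Q$ and $y$ sees the colors of all neighbors of $s$. Each nonempty $Y\subseteq X_s-s$ satisfies
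\[
\sum_{v\in Y}\Bigl(2\mu_{sv}+\sum_{u\in Y}\mu_{uv}\Bigr)=w(Y+s)\le(1-2\eps)|Y|.
\]
So we can order $X_s-s$, from last to first, such that each $v$ has $2\mu_{sv}+\sum_{u\text{ before }v}\mu_{uv}\le1-2\eps$. This sum bounds the fraction of colors at $v$ ruled out by $Q$, by $y$, and by earlier vertices. Hence $s$ is $(y,Q)$-suitable with probability at least $\tau(2\eps)^K/(2M_i)$. Let $\beta:=\alpha\tau(2\eps)^K/4$.

Let $g_Q$ be the expected number of vertices of $\bigcup_sX_s$ colored $Q$, so $g_Q\le2Kr\alpha n/M_i$. For $v\in Z\cap U_i$, let $\nu_v(Q):=(n/M_i-g_Q)/|Z\cap U_i|$. As $\alpha$ is small, this is an admissible distribution. Merge each $X_s$ and apply Lemma~\ref{root-lem}. Together with Hoeffding's inequality for the colors on the sets $X_s$, this yields a coloring $h$ of $G$ such that each cluster $Q\subseteq V_i$ satisfies the following.
\begin{enumerate}
\item[(a)] At most $(1+\eta)N$ vertices are colored $Q$.
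\item[(b)] At most $3Kr\alpha N$ vertices of $\bigcup_sX_s$ are colored $Q$.
\item[(c)] For each $y\in V_i$, at least $\beta N$ vertices of $S$ are $(y,Q)$-suitable.
\end{enumerate}
Form $S'\subseteq S$ by taking $3\eta N$ vertices of each color; this is possible by (c).

\textbf{Step 2: Embedding $G-S'$.}
In each cluster $Q$, fix a \emph{reserve} $Q^\circ$ of size $\eta N$. We embed vertices one at a time, each $u$ into $h(u)$. We start with the sets $N[s]$ for $s\in S\setminus S'$, one set after another, and then continue in any order.

Let $p:=d/2$ and $\xi:=p^\Delta\eta/4$. For an unembedded vertex $v$ and $W\subseteq h(v)$, let $W[v]$ be the set of vertices of $W$ adjacent to the images of all neighbors of $v$ embedded so far. When we embed a neighbor $u$ of $v$, a vertex $z\in h(u)$ \emph{hurts} $(v,W)$ if $|W[v]|\ge\kappa N$ and $z$ has fewer than $p|W[v]|$ neighbors in $W[v]$. By regularity, at most $\kappa N$ vertices hurt $(v,W)$. If $|W|\ge\eta N$ and no chosen image hurts $(v,W)$, then always $|W[v]|\ge p^\Delta|W|$.

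Suppose $u$ is next, and let $Q:=h(u)$. An \emph{option} is an unused vertex of $Q[u]$ that hurts neither $(v,h(v))$ nor $(v,h(v)^\circ)$ for any unembedded neighbor $v$ of $u$, including those in $S'$. If at least $\xi N$ options lie outside $Q^\circ$, then we choose one of these uniformly. Otherwise $u$ is \emph{unlucky}, and we choose uniformly among the options in $Q^\circ$. We abort once $\xi N$ unlucky vertices have been placed in one cluster. Until then, the reserve holds at least $(4\xi-\xi-2\Delta\kappa)N\ge\xi N$ options. So every image is uniform on a set of size at least $\xi N$.

Suppose we abort because of $Q$, and let $W$ be the set of unused vertices in $Q\setminus Q^\circ$ at that time. By (a) and the choice of $S'$, we have $|W|\ge\eta N$. Each unlucky $v$ colored $Q$ had $|W[v]|<(\xi+2\Delta\kappa)N<p^\Delta|W|$, so $(v,W)$ was hurt. At most $\Delta N$ vertices have a neighbor in $h^{-1}(Q)\setminus S'$, and at least $\xi N/\Delta$ of them received an image hurting some pair $(v,W)$. For fixed $W$, each does so with probability at most $\Delta\kappa/\xi$, given the past. Summing over $Q$ and $W$, we abort with probability at most
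\[
M\,2^N\,2^{\Delta N}(\Delta\kappa/\xi)^{\xi N/\Delta}=o(1).
\]

\textbf{Step 3: Absorbing the remaining vertices.}
Fix $y\in V_i$, a cluster $Q\subseteq V_i$, and a set $A$ of size at least $p^\Delta N$ that is the common neighborhood in $Q$ of at most $\Delta$ vertices of $F$. An \emph{absorber} for $(y,A)$ is a vertex $s\in S\setminus S'$ embedded in $A$ whose neighbors are all embedded in $N_F(y)$.

Let $s\in S\setminus S'$ be $(y,Q)$-suitable. Let $W_s:=A$, and let $W_v:=N_F(y)\cap h(v)$ for $v\in N(s)$. The step that embeds $u\in N[s]$ \emph{succeeds} if the image lies in $W_u$ and hurts no pair $(v,W_v)$ with $v\in N[s]$. If all earlier steps for $N[s]$ succeeded, then $|W_u[u]|\ge p^{2\Delta}N$. By (b), at most $(3Kr\alpha+\eta+3\Delta\kappa)N\le p^{2\Delta}N/2$ of these vertices are used, are reserved, or hurt a relevant pair. So $u$ is not unlucky, and its step succeeds with probability at least $p^{2\Delta}/2$. The same count, with $h(u)$ in place of $W_u$, shows that no vertex is unlucky while the sets $N[s]$ are being embedded.

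Thus, given the past, $s$ becomes an absorber with probability at least $\pi:=(p^{2\Delta}/2)^{\Delta+1}$. There are only polynomially many pairs $(y,A)$. So by (c) and Chernoff's bound, with probability $1-o(1)$ each pair has at least $\pi\beta N/4>3\eta N$ absorbers. Fix an outcome in which this holds and we do not abort.

Exactly $|S'\cap U_i|$ vertices of $V_i$ are unused; pair them with the vertices of $S'\cap U_i$. Consider each pair $(y,s')$ in turn. Let $Q:=h(s')$ and $A:=Q[s']$, so $|A|\ge p^\Delta N$. Choose an absorber $s$ for $(y,A)$ that has not yet moved. One exists, since only $3\eta N$ absorbers ever leave $Q$. Move $s$ to $y$, and embed $s'$ at the old image of $s$. No neighbor of a vertex in $S$ ever moves, so the result is an embedding of $G$ in $F$ that respects the parts.
\end{proof}

\section{Lemmas on Removable Sets}\label{lem-sec}

In this section we prove Lemma~\ref{remove-lem}. All constants may depend on $\eps$ and $M$. We start with three remarks. First, when we remove sets one after another, the losses add. Second, (A) implies that each vertex of a removable set has size at most $1/\eps$. So any subset $B$ of a removable set can be removed with loss $|B|/\eps$, by leaving it uncolored and keeping all other costs.

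Third, for each $\sigma>0$ we fix a \emph{$\sigma$-net}. This consists of points $x_1,\ldots,x_T\in P$ and nonnegative Lipschitz functions $\omega_1,\ldots,\omega_T$ on $P$ with sum 1, such that $\omega_i(x)=0$ when $\|x-x_i\|>\sigma$. To \emph{interpolate} objects $f^1,\ldots,f^T$ is to form $f^x:=\sum_i\omega_i(x)f^i$. Its Lipschitz constant depends only on $\sigma$ and a bound on the $f^i$. Interpolating admissible distributions gives admissible distributions.

For $Y\subseteq V$ and an assignment $\psi$ of colors to some vertices outside $Y$, let $h^x_Y(\psi)$ be the least $c^x$-cost of a coloring of $Y$ having no conflict with $\psi$. Such a coloring exists, since all lists have free colors. Enlarging $\psi$ cannot decrease $h^x_Y(\psi)$. Our first lemma uses shifted grids, a device from dimension theory~\cite{Ostrand}.

\begin{lem}\label{grid-lem}
Let $\cS$ be a tame priced system, let $I\subseteq V$ induce components $Y_1,\ldots,Y_m$, and fix $\eta>0$. Each family $\vph$ on $\cS-I$ extends to a family $\psi$ on $\cS$ such that, for each $x\in P$, the following hold for some $y\in P$ with $\|x-y\|\le\eta$.
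\begin{enumerate}
\item[(1)] $\vph^y$ extends $\vph^x$.
\item[(2)] $\psi^x$ fully colors all but at most $M$ of the sets $Y_j$.
\item[(3)] For each $j$, the $c^x$-cost of $\psi^x$ on $Y_j$ is at most $h^y_{Y_j}(\vph^y)+\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a tiny $\eta'\le\eta$. The family $\vph$ is given by finitely many closed sets. So each $y\in P$ is the center of an open ball $B_y$, of radius at most $\eta'$, such that $\vph^y$ extends $\vph^z$ for all $z\in B_y$. By compactness, there is $\tau>0$ such that each closed ball of radius $\tau$ in $P$ lies in some $B_y$.

The \emph{$j$th wall} is the set of points of $P$ with some coordinate at distance less than $\tau/(3m)$ from $j\tau/m+\tau\mathbb Z$. Each coordinate puts a point in at most one wall, so each point lies in at most $M$ walls. On the $j$th wall, leave $Y_j$ uncolored. The rest of $P$ is a finite disjoint union of closed boxes of diameter at most $\tau$. Each such box $Q$ lies in some $B_y$, so $\vph^Q:=\bigcup_{z\in Q}\vph^z$ is a partial coloring. Pick $z\in Q$, and throughout $Q$ color $Y_j$ with a coloring that attains $h^z_{Y_j}(\vph^Q)$. This gives a family that satisfies (2).

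Given $x$, choose $y$ so that $B_y$ contains the ball of radius $\tau$ about $x$. Now (1) holds, and $\vph^y$ extends $\vph^Q$ for every box $Q$ containing $x$. So $h^z_{Y_j}(\vph^Q)\le h^z_{Y_j}(\vph^y)$. The points $x$ and $z$ are within $\eta'$ of $y$, so (3) holds if $\eta'$ is small enough.
\end{proof}

We always apply Lemma~\ref{grid-lem} with $\eta$ so small, depending on $\cS$, that the errors it causes total at most 1.

\begin{lem}\label{pieces-lem}
For all $C$ and $\zeta>0$ there is $C'$ with the following property. Let $Z$ be removable in a $C$-tame priced system, and suppose each component induced by $Z$ has at most $t$ vertices. Then $Z$ can be removed with loss $Mt/\eps+\zeta|Z|+1$, leaving a $C'$-tame system.
\end{lem}
\begin{proof}
We charge the cost of coloring $Z$ to the set $N$ of its neighbors outside $Z$. Note that $|N|\le C|Z|$. Fix $x\in P$, and let $\psi$ be any random assignment on $N$ with marginals $\nu_u^x$. In the subsystem on $Z\cup N$, delete the edges inside $N$ and merge $N$. The result is sparse, by (A) and (B). So Lemma~\ref{couple-lem} gives $\E h_Z^x(\psi)\le b^x(Z)$.

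Maximizing $\E h^x_Z(\psi)$ subject to these marginals is a linear program. Its dual gives a real $g_0$ and functions $g_u:L(u)\to\mathbb R$, for $u\in N$, such that
\begin{equation}\label{dual-eq}
h^x_Z(\psi)\le g_0+\sum_{u}g_u(\psi(u))\ \text{ for all }\psi,\qquad\text{and}\qquad g_0+\sum_{u}\E_{\nu^x_u}g_u\le b^x(Z).
\end{equation}
By adjusting $g_0$, we assume each $g_u$ has minimum 0. Changing $\psi$ at one vertex changes $h_Z^x(\psi)$ by at most $C^2$, since we can give its neighbors in $Z$ free colors. So \eqref{dual-eq} survives when we replace each $g_u$ in turn by $\min\{g_u,C^2\}$. It also holds for partial assignments $\psi$, summing only over assigned vertices, since we can complete $\psi$ with zeros of the $g_u$.

Find such $g_0$ and $g_u$ at each point of a $\sigma$-net, and interpolate to get $g_0^x$ and $g_u^x$. If $\sigma$ is small in terms of $C$ and $\zeta$, then by tameness both parts of \eqref{dual-eq} hold for all $x$, each with error at most $\zeta|Z|/2$. Give each $u\in N$ the new cost $c_u^x+g_u^x$. The new system is $C'$-tame, for a suitable $C'$.

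Let $\vph$ be a family on the new system with defect $t_0$, and extend it by Lemma~\ref{grid-lem}. The uncolored size grows by at most $Mt/\eps$. Up to an arbitrarily small error, the original cost of the extension at $x$ is at most
\[
c^y(\vph^y)+h^y_Z(\vph^y)\le c^y(\vph^y)+\sum_ug^y_u(\vph^y(u))+g^y_0+\frac{\zeta|Z|}2\le b^y(V)+t_0+\zeta|Z|.
\]
Since $b^y(V)$ is arbitrarily close to $b^x(V)$, we are done.
\end{proof}

Next we rescale so as to make many constraints tight at once, by a dimension count like that of Beck and Fiala~\cite{BF}. A \emph{layering} of $Z$ is an ordered partition into nonempty \emph{layers} $Z_1,\ldots,Z_m$ such that each $Z_j$ satisfies (A) in the system obtained by deleting all later layers. By adding these inequalities, each union of consecutive layers also satisfies (A) once the later layers are deleted.

\begin{lem}\label{layer-lem}
Let $Z$ be removable. Fix $T$ linear equations in variables $\lambda_v$, indexed by the light vertices of $Z$, that hold when all $\lambda_v=1$. We can rescale each light $v\in Z$ by a factor $\lambda_v$ so that the equations hold, $Z$ is still removable, and $Z$ has a layering with $m$ layers such that
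\[
|Z'|+|Z''|+m+T\ge\eps|Z|.
\]
Here $Z'$ is the set of vertices of $Z$ with new load 0, and $Z''$ is the union of the tight subsets of $Z$ after rescaling.
\end{lem}
\begin{proof}
Consider pairs consisting of a rescaling that satisfies (B) and the equations, and a layering for it. One such pair has all $\lambda_v=1$ and a single layer. Call $v\in Z$ \emph{loose} if its new load lies in $(0,1)$ and $v\notin Z''$. Choose a pair to minimize the number of loose vertices minus the number $m$ of layers.

Suppose more than $m+T$ vertices are loose. Then we can vary the factors of the loose vertices along a line that preserves the $T$ equations and, for each $j$, the left side of (A) for the whole layer $Z_j$. Tight sets stay tight, since $w(X)$ depends only on the factors of vertices in $X$. So no vertex becomes loose. Move until some vertex stops being loose, or (A) holds with equality for a nonempty proper subset $Y$ of a layer $Z_j$. One of these happens, since some load is changing linearly.

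In the second case, replace $Z_j$ by $Y$ followed by $Z_j\setminus Y$. This is a layering: for $Y'\subseteq Z_j\setminus Y$, subtract the equality for $Y$ from the inequality for $Y\cup Y'$. So each case contradicts our choice, and at most $m+T$ vertices are loose.

The layering shows that $Z$ satisfies (A). Thus the new loads on $Z$ sum to at most $(1-\eps)|Z|$, and at least $\eps|Z|$ vertices of $Z$ are light. Each of these is loose or lies in $Z'\cup Z''$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{remove-lem}]
The lemma holds for $\delta=1/\eps$, by leaving $Z$ uncolored. Let $\beta:=\eps/4$. We assume the lemma holds for $\delta$ and all $C$, and prove it for $(1-\beta/4)\delta$ and all $C$. Repeating this step proves it for every $\delta>0$.

Let $Z$ be removable in a $C$-tame system $\cS$, where $C$ is an integer, and let $z:=|Z|$. Choose $\zeta=1/q$, for an integer $q$, with $(M+3)\zeta/\eps\le\beta\delta/4$. We write $O(1)$ for quantities bounded in terms of $\eps$, $M$, $\delta$, and $C$. Take a $\sigma$-net $x_1,\ldots,x_T$, with $\sigma$ small in terms of $C$ and $\zeta$. If $T\ge\beta z$, then $z=O(1)$ and we leave $Z$ uncolored. So assume $T<\beta z$.

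For each light $v\in Z$, let $\theta_v^x$ be the cost of its dummy with respect to $c^x_v$. As a maximum of minima of costs, $\theta_v^x$ lies in $[0,C]$ and is $C$-Lipschitz. Apply Lemma~\ref{layer-lem} with the equations
\[
\sum_v(\lambda_v-1)\bigl(b^{x_i}(\{v\})-\theta_v^{x_i}\bigr)=0\qquad\text{for all }i\in[T].
\]
At each $x_i$, Lemma~\ref{rescale-lem} gives admissible distributions $\nu_v^i$ for the rescaled vertices. By these equations, their total expected cost is no larger than before. For the other vertices of $Z$, let $\nu_v^i:=\nu_v^{x_i}$. Interpolating on $Z$ gives an $O(1)$-tame priced system $\cS^*$. As $\sigma$ is small, its budget exceeds that of $\cS$ by at most $\zeta z$ at every $x$.

We claim that each family $\vph$ on $\cS^*$ yields a family on $\cS$, equal to $\vph$ outside $Z$, whose defect is larger by at most $\zeta z+O(1)$. Partition the rescaled vertices into $C+1$ independent sets, and treat each such set $I$ in turn. Restrict $\vph$ to $V\setminus I$, and extend it to a family $\psi$ by Lemma~\ref{grid-lem}, using the original lists on $I$. Wherever $\vph^x$ gives $v\in I$ its dummy, use $\psi^x(v)$ instead, or uncolor $v$ if $\psi^x(v)$ is undefined. The new color sets are finite unions of intersections of closed sets, so we get a family. At each $x$, at most $M$ more vertices are uncolored, and each new color costs at most $\theta^x_v$ plus an arbitrarily small error. This proves the claim.

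So it suffices to remove $Z$ from $\cS^*$, leaving an $O(1)$-tame system, with loss at most
\begin{equation}\label{loss-eq}
(1-\beta/2)\delta z+(M+2)\zeta z/\eps+O(1).
\end{equation}
By Lemma~\ref{layer-lem}, one of the following cases holds.

\textbf{Case 1: $|Z'|\ge\beta z$.}
The distributions on $Z'$ are supported on free colors. So the cheapest free color of each $v\in Z'$ costs at most its budget. Apply Lemma~\ref{grid-lem} to $Z'$, allowing only free colors there and ignoring all edges that meet $Z'$. This removes $Z'$ with loss $O(1)$, without changing any costs. Now $Z\setminus Z'$ is removable, and by assumption we can remove it with loss $(1-\beta)\delta z+O(1)$.

\textbf{Case 2: $|Z''|\ge\beta z$.}
Always $w(X\cup Y)+w(X\cap Y)\ge w(X)+w(Y)$. So by (B), the union of two intersecting tight subsets of $Z$ is tight, and the maximal ones partition $Z''$. By (A), each tight set $X\subseteq Z$ has $|X|\le s(X)\le1/\eps$. Merge each maximal tight set $X$, adding sizes and costs. For each $i$, Lemma~\ref{couple-lem} gives a random coloring of $X$ with marginals $\nu_v^i$. Interpolate these to get the distribution at the new vertex.

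The new system is $O(1)$-tame and has the same budget. Each of its families gives a family on $\cS^*$ with the same defect. Merging tight sets preserves $|Y|-w(Y)$, $s(Y)$, and $w(Y,V\setminus Z)$, so the image of $Z$ is removable. It has at most $(1-\beta/2)z$ vertices, so by assumption we can remove it with loss $(1-\beta/2)\delta z+O(1)$.

\textbf{Case 3: $m\ge\beta z$.}
We cannot remove the layers one by one, since the tameness constant grows at each step. Instead we group them, at a scale chosen by Pigeonhole as in Valiant's depth reduction~\cite{Valiant}. List the vertices of $Z$ layer by layer. At \emph{stage $i$}, mark each layer that contains a vertex in position $\lceil jz/q^i\rceil$ for some $j\in[q^i]$. The \emph{segments} of stage $i$ are the marked layers and the maximal runs of unmarked layers. There are at most $q^i$ of each kind, and each run has at most $z/q^i$ vertices. A marked layer stays marked at all later stages.

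Let $a_i$ be the number of vertices in layers marked at stage $i$, plus the number of edges between distinct segments of stage $i$. This sequence is nondecreasing and at most $(C+1)z$. So some $i\le(C+1)q$ has $a_{i+1}-a_i\le\zeta z$. Let $B$ consist of the layers first marked at stage $i+1$, together with one end of each edge that first joins distinct segments at stage $i+1$. Since $|B|\le\zeta z$, we can remove $B$ with loss $\zeta z/\eps$. What remains of each run of stage $i$ induces components with at most $z/q^{i+1}$ vertices.

Now remove what remains of the segments of stage $i$, from last to first. Each is removable when we reach it. We remove runs by Lemma~\ref{pieces-lem}, and marked layers by our assumption for $\delta$. There are at most $2q^i=O(1)$ steps, so all of the systems that arise are $O(1)$-tame. The total loss for the runs is at most
\[
q^i\cdot\frac{Mz}{\eps q^{i+1}}+\zeta z+O(1)\le\frac{(M+1)\zeta z}\eps+O(1).
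\]
At least $m-q^i$ layers are unmarked, so the marked layers contain at most $(1-\beta)z+O(1)$ vertices. Their total loss is at most $(1-\beta)\delta z+O(1)$. Adding these losses gives at most \eqref{loss-eq}.
\end{proof}

\section{Open Problems}\label{open-sec}

\begin{enumerate}
\item Is $\chisc(G)\le2\lceil\gamma(G)\rceil$ for every multigraph $G$? This holds for simple graphs with $\gamma\le2$, by~\cite{CCZ2}, and Theorem~\ref{frac-thm} shows that there is no fractional obstruction. The case $\gamma\le3$ would give $\chisc\le6$ for planar graphs.

\item Can the hypothesis $2\gamma(G)\Delta(H)\le(1-\eps)n$ in Theorem~\ref{main-thm} be weakened to $2\gamma(G)(\Delta(H)+1)\le n$? By Example~\ref{ex}(a), it cannot be weakened to $2\gamma(G)\Delta(H)\le n$.

\item How quickly may $\Delta(G)$ grow with $n$ in Theorem~\ref{main-thm}? For bounded $\gamma(G)$, the result of~\cite{BKN} suggests that $\Delta(G)=o(n/\log n)$ might be enough.

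\item Does every 5-cover of a planar graph have a fractional packing?
\end{enumerate}

\end{document}
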